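\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Short Proof of Strong Ill-Posedness in $L^\infty$\\ for the Riesz Transform Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elgindi and Shikh Khalil that the 2d Euler equations with Riesz forcing,
\[\partial_t\omega+u\cdot\nabla\omega=R(\omega),\]
are strongly ill-posed in $L^\infty$. We obtain the same logarithmic growth on the same time interval. The proof follows one complex number at each spatial scale, namely the strain induced by the larger scales. Testing the equation against a transported bump function shows that these numbers nearly solve an explicit system of ordinary differential equations. No approximate solution, weighted space or stability estimate is needed for the ill-posedness.
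\end{abstract}

\section{Introduction}

In an ideal incompressible fluid in the plane, the vorticity $\omega=\nabla^\perp\cdot u$ is carried by the velocity $u$. Its $L^\infty$ norm is therefore constant, and the global theory of Yudovich \cite{Y} rests on this fact. We consider what happens when a linear force is added:
\begin{equation}\label{velocity}
\partial_tu+u\cdot\nabla u+\nabla P=\begin{pmatrix}0\\ u_1\end{pmatrix},\qquad \nabla\cdot u=0.
\end{equation}
The vorticity now solves
\begin{equation}\label{EulerR}
\partial_t\omega+u\cdot\nabla\omega=\partial_1u_1=R(\omega),\qquad u=\nabla^\perp\Delta^{-1}\omega,
\end{equation}
where $R=-\partial_1\partial_2\Delta^{-1}$ does not map $L^\infty$ to itself.

T. Elgindi and N. Masmoudi \cite{EM} showed that \eqref{EulerR} is mildly ill-posed: arbitrarily small vorticity can reach a fixed size in arbitrarily short time. T. Elgindi and K. Shikh Khalil \cite{ES} then showed that it can reach any size. Their method has since been applied to the Boussinesq system by R. Bianchini, L. E. Hientzsch and F. Iandoli \cite{BHI}, and to the Euler equations in critical Besov spaces by Shikh Khalil \cite{S}. We know of no other proof of their theorem, and our aim is to give a simpler one.

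\subsection{Statement of the main result}

\begin{theorem}[\cite{ES}]\label{main}
Let $\delta>0$. There is $c=c(\delta)>0$ with the following property. For every $\alpha>0$ one can find $\omega_0\in C_c^\infty(\mathbb R^2)$ with $|\omega_0|_{L^\infty}=\delta$ such that the unique smooth solution of \eqref{EulerR} exists up to the time $T(\alpha)=c\alpha|\log\alpha|$, and
\[
|\omega(t)|_{L^\infty}\geq|\omega_0|_{L^\infty}+c\log\Big(1+\frac c\alpha t\Big)\qquad\text{for all }0<t\le T(\alpha).
\]
\end{theorem}

\begin{remark}
As $\alpha\to0$ with $\delta$ fixed, $T(\alpha)\to0$ while the lower bound at time $T(\alpha)$ tends to infinity. This is the strong ill-posedness.
\end{remark}

\begin{remark}
The constant $c$ depends on $\delta$ in \cite{ES} as well. The statement there calls the solution global. However, that paper lists global regularity for \eqref{EulerR} as open, and its proof concerns only $[0,T(\alpha)]$. We prove existence on this interval and make no claim about later times.
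\end{remark}

\subsection{Comparison with earlier work}

The proof in \cite{ES} constructs an approximate vorticity in the variables $(r^\alpha,\theta)$ and shows that the true vorticity stays close to it in a weighted Sobolev space of high order. This takes elliptic estimates uniform in $\alpha$, weighted embeddings, derivative bounds for the approximation, and a long energy estimate for the difference. Here that comparison is replaced by one integration by parts, \eqref{duality} below, and three elementary kernel estimates. In exchange we learn less about the solution: we do not recover the pointwise description of $\omega$, or the matching upper bound mentioned in a remark of \cite{ES}.

Several ideas are borrowed. The use of data proportional to $\sin2\theta$ on about $1/\alpha$ scales, and the observation that transport slows the growth to a logarithm, come from \cite{ES}. N. Katz and A. Tapay \cite{KT} modelled the Euler flow on $N$ scales, for a time of order $N^{-1}\log N$, by one matrix in $SL(2)$ per scale. Our model is a continuous version of theirs. Their justification compares flow maps and uses the conservation of vorticity, which fails for \eqref{EulerR}, so we argue by duality instead. Related effective systems appear in the study of vortex patches with corners \cite{EJ,EJo}, and transported test functions of mean zero were used for a different purpose in \cite{KN}. Lemma \ref{key} is a form of the Key Lemma of A. Kiselev and V. \v Sver\'ak \cite{KS}; see also \cite{E,EJ}. A differential inequality like the one that ends Section \ref{LOME} was used by J. Bourgain and D. Li \cite{BL} to produce large deformations. No result of these papers is assumed below.

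\subsection{A short discussion of the proof}

For even vorticity the origin does not move, so $\frac d{dt}\omega(t,0)=\partial_1u_1(t,0)$. It is thus enough to bound the strain at the origin from below. This strain is a sum over about $N=1/\alpha$ scales, and each scale contributes the integral of $\omega$ against a bump function of mean zero.

On the support of one bump the velocity is nearly linear, so we transport the bump by a linear flow. The forcing $R(\omega)$ is initially of size $N$. But when $R$ is moved onto a bump of mean zero, the result is integrable, and the factor $N$ disappears. For our short time, each scale therefore contributes as if the vorticity were simply transported by a linear map. This contribution can be computed exactly, which closes the system.

\subsection{Organization}

Section \ref{LOM} introduces the data and the model. Section \ref{LOME} proves growth for the model, allowing for a remainder. Section \ref{Ell} contains the kernel estimates and the existence of the solution. We bound the remainder in Section \ref{Rem} and deduce Theorem \ref{main} in Section \ref{Main}.

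\subsection{Notation}

We identify $(x_1,x_2)$ with $z=x_1+ix_2=re^{i\theta}$ and $u$ with $u_1+iu_2$, and we set $\nabla^\perp=(-\partial_2,\partial_1)$. Integrals without limits are over the plane, with respect to the area $dA$. Matrices carry the operator norm.

The number $\delta>0$ is fixed, constants $C$ depend only on $\delta$, and $N$ is a real parameter that is large in terms of $\delta$. We put
\[
\Lambda=N^{1/20},\qquad T_N=\kappa\,\frac{\log N}{N},
\]
where $\kappa=\kappa(\delta)\in(0,\frac1{20\delta}]$ will be chosen in Lemma \ref{life}. For large $N$,
\begin{equation}\label{param}
T_N\le1,\qquad NT_N\le\Lambda,\qquad e^{\delta NT_N}\le\Lambda .
\end{equation}

We use the Biot--Savart law, the boundedness of $R$ on $L^2$ and $L^4$, Morrey's inequality, and the classical local theory. The last says that if $u_0$ is divergence free and lies in every $H^k$, then \eqref{velocity} has a unique maximal solution with $u\in C^1([0,T^*);H^k)$ for all $k$, and $T^*<\infty$ implies $\int_0^{T^*}|\nabla u|_{L^\infty}\,dt=\infty$. For the Euler equations this is in \cite[Chapter 3]{MB}. The force in \eqref{velocity} is bounded on every $H^k$, so it only adds a constant to $|\nabla u|_{L^\infty}$ in the energy estimates.

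\section{Leading Order Model}\label{LOM}

Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix also a smooth radial function $\eta$, supported in the unit disc, with $|\eta|\le1=\eta(0)$ and $\int\eta=0$. Our initial vorticity is
\begin{equation}\label{data}
\omega_0=\delta\,\eta(2e^Nz)+\delta\,\chi(r)\big(1-\chi(2e^Nr)\big)\sin2\theta .
\end{equation}
At most one of the two terms is nonzero at any point. Hence
\[
|\omega_0|_{L^\infty}=\omega_0(0)=\delta,\qquad\text{and}\qquad \omega_0=\delta\sin2\theta\quad\text{for }e^{-N}\le r\le1 .
\]
Since $\int\omega_0=0$, the velocity $u_0$ lies in every $H^k$. By uniqueness $\omega$ stays even in $z$ and $u$ stays odd. In particular $u(t,0)=0$, and so
\begin{equation}\label{origin}
\omega(t,0)=\delta+\int_0^tR(\omega)(\tau,0)\,d\tau .
\end{equation}

For $s\in\mathbb R$, define the strain due to the scales larger than $e^{-s}$ by
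\begin{equation}\label{defa}
a(t,s)=\frac i{2\pi}\int\frac{1-\chi(e^s|z|)}{z^2}\,\omega(t,z)\,dA .
\end{equation}
It is continuous in $(t,s)$, and
\begin{equation}\label{das}
\partial_sa=\int\omega\,\varphi_s,\qquad\text{where}\quad\varphi_s(z)=-\frac i{2\pi}\,\frac{e^s|z|\,\chi'(e^s|z|)}{z^2}=e^{2s}\varphi_0(e^sz).
\end{equation}
The bump $\varphi_s$ is smooth and supported in $e^{-s}\le|z|\le2e^{-s}$. It satisfies $\int\varphi_s=0$ and $|\varphi_s|_{L^1}=1$. In particular $|\partial_sa|\le|\omega|_{L^\infty}$.

For each $s$, let $F(t,s)$ be the flow of the divergence-free linear field $v(z)=\overline{a(t,s)z}$, with $F(0,s)=\mathrm{Id}$. Writing $Fz=pz+q\bar z$, we have
\begin{equation}\label{pq}
\partial_tp=\bar a\,\bar q,\qquad\partial_tq=\bar a\,\bar p,\qquad(p,q)|_{t=0}=(1,0),
\end{equation}
and $|p|^2-|q|^2=\det F=1$. The next lemma gives the value that $\partial_sa$ would have if the vorticity were $\sin2\theta$ transported by $F$.

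\begin{lemma}\label{pair}
If $Fz=pz+q\bar z$ with $|p|^2-|q|^2=1$, then $\displaystyle\int\sin(2\theta)\,\varphi_s(Fz)\,dA=\frac1{2p^2}$ for every $s$.
\end{lemma}

\begin{proof}
We integrate in $r$ first. Since $\int_0^\infty\chi'=-1$, the integral equals
\[
\frac i{2\pi}\int_0^{2\pi}\frac{\sin2\theta\,d\theta}{(pe^{i\theta}+qe^{-i\theta})^2}
=\frac i{2\pi p^2}\int_0^{2\pi}\sin(2\theta)\,e^{-2i\theta}\Big(1+\frac qpe^{-2i\theta}\Big)^{-2}d\theta .
\]
As $|q|<|p|$, the last factor is a convergent power series in $e^{-2i\theta}$. Only its constant term contributes, and $\int_0^{2\pi}\sin(2\theta)e^{-2i\theta}d\theta=-i\pi$.
\end{proof}

We therefore define the remainder $E$ by
\begin{equation}\label{model}
a(t,s)=\frac\delta2\int_0^s\frac{d\sigma}{p(t,\sigma)^2}+E(t,s),\qquad0\le s\le N .
\end{equation}
The leading order model consists of \eqref{pq} and \eqref{model} with $E=0$.

\section{Leading Order Model Estimate}\label{LOME}

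This section uses only \eqref{param}, \eqref{pq} and \eqref{model}. When $E=0$ all the unknowns are real. We show that a small remainder leaves them nearly real, and then derive the growth.

\begin{proposition}\label{growth}
Let $N$ be large, and suppose that $|E|\le\Lambda^7$ on $[0,T_N]\times[0,N]$. Then for $0\le t\le T_N$,
\[
\Re a(t,N)\ge\frac\delta8\Lambda^{18}\qquad\text{and}\qquad\int_0^t\Re a(\tau,N)\,d\tau\ge\frac1{16}\log(1+2\delta Nt).
\]
\end{proposition}

\begin{proof}
Since $|p|\ge1$, we have $|a|\le\frac{\delta N}2+\Lambda^7\le\delta N$. Write $p=e^h$, with $h$ continuous and $h|_{t=0}=0$, and set $\nu=\bar q/p$. Then $\Re h\ge0$, $|\nu|<1$, and \eqref{pq} becomes
\begin{equation}\label{hnu}
\partial_th=\bar a\nu,\qquad\partial_t\nu=a-\bar a\nu^2 .
\end{equation}

Let $I(t)=\max_{0\le s\le N}(|\Im h|+|\Im\nu|)$, so that $I(0)=0$. From \eqref{model} and $|\Im e^{-2h}|\le2|\Im h|$ we get $|\Im a|\le\delta NI+\Lambda^7$. Thus \eqref{hnu} gives
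\[
|\partial_t\Im h|+|\partial_t\Im\nu|\le3|\Im a|+3|a|\,|\Im\nu|\le6\delta NI+3\Lambda^7 .
\]
By Gronwall's inequality and \eqref{param}, $I\le3\Lambda^7T_Ne^{6\delta NT_N}\le3\Lambda^{14}/N\le\frac12$. As $\cos1>\frac12$, it follows that
\begin{equation}\label{phase}
\Re p^{-2}\ge\tfrac12|p|^{-2}.
\end{equation}

Now set
\[
b(t)=\frac\delta2\int_0^N|p(t,s)|^{-2}\,ds,\qquad B(t)=\int_0^tb(\tau)\,d\tau .
\]
By \eqref{hnu}, $|p|\le\exp\int_0^t|a|\,d\tau\le\Lambda$. So $b\ge\frac\delta2\Lambda^{18}\geq4\Lambda^7$, and \eqref{model} and \eqref{phase} yield
\[
\Re a(t,N)\ge\tfrac14b(t),\qquad|a(t,s)|\le2b(t).
\]
The second inequality improves the bound on $p$ to $|p|\le e^{2B}$. Hence $B'=b\ge\frac{\delta N}2e^{-4B}$, which integrates to $e^{4B}\ge1+2\delta Nt$. Both claims now follow from $\Re a(t,N)\ge\frac14b(t)$.
\end{proof}

\section{Elliptic Estimates}\label{Ell}

The three lemmas of this section are of a standard kind. The first says that $u$ is close to the linear field $v$ near the scale $e^{-s}$.

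\begin{lemma}\label{key}
For all $s\in\mathbb R$ and $z\ne0$,
\[
\big|u(t,z)-\overline{a(t,s)z}\big|\le C|\omega(t)|_{L^\infty}\,|z|\,\big(1+\big|\log(e^s|z|)\big|\big).
\]
\end{lemma}

\begin{proof}
The Biot--Savart law reads $\overline{u(z)}=\frac i{2\pi}\int\frac{\omega(\zeta)}{\zeta-z}\,dA(\zeta)$, understood as a limit of radial truncations at infinity. Since $\omega$ is even, we may average the kernel over $\pm\zeta$, which replaces it by $z/(\zeta^2-z^2)$. Put $\sigma=-\log|z|$ and substitute $\zeta=zw$. Then
\[
\bigg|\frac{\overline{u(t,z)}}z-a(t,\sigma)\bigg|\le\frac{|\omega|_{L^\infty}}{2\pi}\int\bigg|\frac1{w^2-1}-\frac{1-\chi(|w|)}{w^2}\bigg|\,dA(w).
\]
The integral is finite, because the poles at $w=\pm1$ are simple and the integrand is $O(|w|^{-4})$ at infinity. Finally, $|a(t,s)-a(t,\sigma)|\le|\omega|_{L^\infty}|s-\sigma|$.
\end{proof}

The second is the usual bound for a singular integral of a Hardy space atom.

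\begin{lemma}\label{atom}
If $\phi\in L^2$ is supported in $|z|\le\ell$ and $\int\phi=0$, then $|R(\phi)|_{L^1}\le C\ell\,|\phi|_{L^2}$.
\end{lemma}

\begin{proof}
On $|z|\le2\ell$ use the Cauchy--Schwarz inequality and the $L^2$ bound for $R$. The kernel of $R$ is $\frac{\sin2\theta}{2\pi r^2}$, and its gradient is $O(r^{-3})$. So for $|z|>2\ell$ the condition $\int\phi=0$ gives $|R(\phi)(z)|\le C\ell|z|^{-3}|\phi|_{L^1}$. The integral of this over $|z|>2\ell$ is at most $C|\phi|_{L^1}\le C\ell|\phi|_{L^2}$.
\end{proof}

The third is the logarithmic estimate of \cite{BKM}, with the dependence on $N$ recorded. It gives existence up to time $T_N$ and a crude bound on $\omega$, which is all that we need.

\begin{lemma}\label{life}
If $\kappa$ is small and $N$ is large, both in terms of $\delta$, then the solution with data \eqref{data} is smooth on $[0,T_N]$. On this interval
\[
|\omega(t)|_{L^2}\le C,\qquad|\omega(t)|_{L^\infty}\le\Lambda,\qquad|R(\omega)(t,0)-\Re a(t,N)|\le C\Lambda^2 .
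\]
\end{lemma}

\begin{proof}
For $t<T^*$ with $t\le 1$, let $m(t)=1+\delta+\int_0^t|\nabla u|_{L^\infty}\,d\tau$. From \eqref{EulerR},
\[
|\omega|_{L^\infty}\le m,\qquad|\omega|_{L^2}\le C,\qquad\frac d{dt}|\nabla\omega|_{L^4}\le(|\nabla u|_{L^\infty}+C)|\nabla\omega|_{L^4}.
\]
Since $|\nabla\omega_0|\le C\min(e^N,1/r)$, we have $|\nabla\omega_0|_{L^4}\le Ce^{N/2}$. By Morrey's inequality, the $C^{1/2}$ seminorm of $\omega(t)$ is then at most $Ce^{N/2+m}$.

Each entry of $\nabla u$ is a constant multiple of $\omega$ plus a principal value convolution $k*\omega$, where $|k(y)|\le C|y|^{-2}$ and $k$ has mean zero on circles about the origin. Split $k$ using the cutoff $\chi(e^N|y|)$. The outer part contributes at most $CN|\omega|_{L^\infty}+C|\omega|_{L^2}\le CNm$. In the inner part we may subtract $\omega(t,z)$, and we obtain
\begin{equation}\label{inner}
\Big|\,\mathrm{p.v.}\!\int k(y)\chi(e^N|y|)\,\omega(t,z-y)\,dA(y)\Big|\le C\int_0^{2e^{-N}}\min\big(m,e^{N/2+m}r^{1/2}\big)\frac{dr}r\le Cm^2,
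\end{equation}
by splitting the last integral at $r=e^{-N-2m}$.

Hence $m'\le C_0m(N+m)$, where $C_0$ depends only on $\delta$. Choose $\kappa=\min(\frac1{80C_0},\frac1{20\delta})$. As long as $m\le N$ and $t\le T_N$,
\[
m\le(1+\delta)e^{2C_0Nt}\le(1+\delta)N^{1/40}\le\Lambda<N .
\]
By continuity and the continuation criterion, $T^*>T_N$ and $m\le\Lambda$ on $[0,T_N]$. The kernel of $R$ equals $\Re\frac i{2\pi y^2}$, so the last claim is \eqref{inner} at $z=0$.
\end{proof}

\section{Remainder Estimate}\label{Rem}

\begin{proposition}\label{remainder}
For large $N$ we have $|E|\le\Lambda^7$ on $[0,T_N]\times[0,N]$.
\end{proposition}

\begin{proof}
Fix $t\in[0,T_N]$. It suffices to prove that $|E(t,\cdot)|\le\Lambda^7$ under the assumption
\begin{equation}\label{boot}
|a|\le\delta N\quad\text{on }[0,t)\times[0,N],
\end{equation}
which is empty when $t=0$. Indeed, \eqref{model} then gives $|a(t,\cdot)|\le\frac{\delta N}2+\Lambda^7<\delta N$. So there is no first time at which $\max_{0\le s\le N}|a|\geq\delta N$, and \eqref{boot} always holds.

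Fix $s\in[0,N]$ and put $\rho=e^{-s}$. For $0\le\tau\le t$ define
\[
\phi(\tau,z)=\varphi_s\big(F(t,s)F(\tau,s)^{-1}z\big).
\]
Then $\phi(t,\cdot)=\varphi_s$ and $\partial_\tau\phi+v\cdot\nabla\phi=0$, where $v=\overline{a(\tau,s)z}$. Since $\nabla\cdot u=0$ and $R$ is symmetric, \eqref{EulerR} gives
\begin{equation}\label{duality}
\frac d{d\tau}\int\omega\,\phi=\int\omega\,(u-v)\cdot\nabla\phi+\int\omega\,R(\phi).
\end{equation}

The matrix $F(t,s)F(\tau,s)^{-1}$ has determinant one. By \eqref{boot} and \eqref{param}, it and its inverse have norm at most $\Lambda$. Therefore
\begin{equation}\label{support}
\operatorname{supp}\phi\subset\Big\{\frac\rho\Lambda\le|z|\le2\Lambda\rho\Big\},\qquad\int\phi=0,\qquad|\phi|_{L^2}\le\frac C\rho,\qquad|\nabla\phi|_{L^1}\le\frac{C\Lambda}\rho .
\end{equation}
Recall that $|\omega|_{L^\infty}\le\Lambda$. Lemma \ref{key} gives $|u-v|\le C\Lambda^3\rho$ on the support of $\phi$, and Lemma \ref{atom} gives $|R(\phi)|_{L^1}\le C\Lambda$. The right side of \eqref{duality} is thus at most $C\Lambda^5$ in modulus. Integrating in $\tau$ and using \eqref{das},
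\[
\Big|\partial_sa(t,s)-\int\omega_0(z)\,\varphi_s(F(t,s)z)\,dA\Big|\le CT_N\Lambda^5 .
\]

If $\log(2\Lambda)\le s\le N-\log\Lambda$, then $\omega_0=\delta\sin2\theta$ on the annulus in \eqref{support}. By Lemma \ref{pair} the last integral equals $\delta/(2p(t,s)^2)$, so $|\partial_sE|\le CT_N\Lambda^5$. The other $s\in[0,N]$ form a set of length at most $2\log(2\Lambda)$, and there $|\partial_sE|\le|\omega|_{L^\infty}+\frac\delta2\le2\Lambda$. Finally, at $s=0$ we have $|E|=|a|\le C|\omega|_{L^2}\le C$. Altogether, for large $N$,
\[
|E(t,s)|\le C+CNT_N\Lambda^5+4\Lambda\log(2\Lambda)\le C\Lambda^6\le\Lambda^7 .\qedhere
\]
\end{proof}

\section{Main Result}\label{Main}

\begin{proof}[Proof of Theorem \ref{main} for $0<\alpha\le1$]
By Proposition \ref{remainder}, Proposition \ref{growth} applies. Its first inequality and Lemma \ref{life} show that $R(\omega)(t,0)\ge\frac12\Re a(t,N)$ for large $N$. By \eqref{origin} and its second inequality, there is $N_0=N_0(\delta)>1$ such that
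\begin{equation}\label{final}
\omega(t,0)\ge\delta+\frac1{32}\log(1+2\delta Nt)\qquad\text{for }N\ge N_0,\quad0\le t\le T_N .
\end{equation}
Take $N=\max(1/\alpha,N_0)$ and $c=\min(\frac1{32},2\delta,\kappa,T_{N_0})$. If $N=1/\alpha$, then $T(\alpha)\le T_N$ because $c\le\kappa$. If $N=N_0$, then $T(\alpha)\le c\le T_N$. In both cases $2\delta N\ge c/\alpha$, so \eqref{final} gives the theorem.
\end{proof}

This covers the range $0<\alpha<1$ in which \cite{ES} works. Larger values of $\alpha$ have no bearing on ill-posedness. Since the statement allows them, we treat them too, using a long thin shear flow.

\begin{proof}[Proof of Theorem \ref{main} for $\alpha>1$]
Keep the same $c$, and let all constants now depend on $\alpha$ too. Fix a nonzero $g\in C_c^\infty(\mathbb R^2)$ and set
\[
\psi=\lambda e^{t/2}g\big(\epsilon(x_1+x_2),x_1-x_2\big),\qquad U=\nabla^\perp\psi .
\]
Choose $\lambda>0$ so that $\omega_0=\Delta\psi|_{t=0}$ has $L^\infty$ norm $\delta$. Then $\lambda$ stays bounded as $\epsilon\to0$. On $[0,T(\alpha)]$, the function $(\partial_1+\partial_2)\psi$ and each of its derivatives are $O(\epsilon)$. So $U$ solves \eqref{velocity}, with $P=-\psi/2$, up to an error that is $O(\epsilon)$ in $C^3$ and is supported on a set of area $O(1/\epsilon)$.

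Let $u$ be the solution with $u(0)=U(0)$, and let $d=|u-U|_{H^3}$. As $U$ is bounded in $C^4$, the $H^3$ energy estimate gives $d'\le C(d+d^2+\epsilon^{1/2})$. For small $\epsilon$, therefore, $u$ exists on $[0,T(\alpha)]$ and $d=O(\epsilon^{1/2})$. It follows that $\partial_1u_1=\frac12\omega+O(\epsilon^{1/2})$ uniformly. Along a trajectory that starts where $|\omega_0|=\delta$ we then have, for small $\epsilon$,
\[
|\omega|\ge\delta+\frac\delta4t\ge\delta+c^2t\ge\delta+c\log\Big(1+\frac c\alpha t\Big).\qedhere
\]
\end{proof}

\end{document}
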